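\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Szz}{\mathcal{S}_{00}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\supnorm}[1]{\| #1 \|_{\infty}}
\newcommand{\essnorm}[2]{\| #1 \|_{L^{\infty}(S, #2)}}
\newcommand{\Aa}{A^{(\alpha)}}
\newcommand{\Ba}{B^{(\alpha)}}

\title{A short proof of the continuity of the Revuz correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Noda proved that, for a standard process with a dual process and a transition density,
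  positive continuous additive functionals (PCAFs) converge
  whenever the $1$-potentials of their Revuz measures are bounded and converge uniformly.
  We give a short proof of this theorem, under its original hypotheses.
  The idea is to reflect the discounted difference of two PCAFs
  at its running minimum and at its running maximum.
  The terminal values of the two reflected paths add up to the oscillation of the difference,
  and their second moments follow from Fubini's theorem and the strong Markov property.
  No domination principle, martingale inequality or killed process is needed.
  We also obtain an explicit rate of convergence,
  and recover Noda's local theorem and his quantitative estimate.
\end{abstract}


\section{Introduction} \label{sec: intro}

The Revuz correspondence \cite{Revuz} describes each positive continuous additive functional (PCAF)
of a Markov process by a smooth measure on the state space.
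Several recent papers ask whether PCAFs converge when their measures do.
For symmetric Hunt processes,
Nishimori, Tomisaki, Tsuchida and Uemura \cite{NTTU} deduced almost-sure convergence along a subsequence
from convergence of the $1$-potentials in energy,
and Ooi \cite{Ooi} strengthened this to a homeomorphism theorem.
Noda \cite{Noda} treated standard processes in duality that have transition densities.
From uniform convergence of the $1$-potentials he obtained convergence of the PCAFs in mean square,
locally uniformly in time and uniformly in the starting point.
In the symmetric case, Xu \cite[Theorem~3.4]{Xu} has since given an $L^{1}$ version,
using a martingale decomposition of the potentials and Doob's inequality,
and Ooi, Tsuchida and Uemura \cite{OTU} have shown continuity with respect to a stronger metric,
defined through the potential of the total variation measure.

The purpose of this paper is to give a simpler proof of Noda's theorems.
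His hypothesis bounds the difference $u$ of two potentials only almost everywhere
with respect to the two measures.
The martingale method, however, needs a bound on $u$ along the whole path of the process.
The proof in \cite{Noda} therefore starts with a domination principle,
which rests on the approximation of hitting times by those of compact sets
and on the fine continuity of excessive functions.
It then combines a Kac moment formula \cite{KN} with Doob's inequality for a killed process,
and removes the killing with the help of the resolvent identity.
We replace these steps by one identity for functions of bounded variation (Lemma~\ref{lem: reflection}).
In the resulting argument, $u$ is integrated only against measures dominated by the two PCAFs,
so the hypothesis can be used as it stands.

We need some notation for the statements; the full setting is given in Section~\ref{sec: prelim}.
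Let $X$ be a standard process on a locally compact separable metrizable space $S$, with lifetime $\zeta$,
that has a dual process and a transition density $p$.
Given $\alpha > 0$, a Borel measure $\mu$ and a Borel set $E$, put
\begin{equation*}
  r_{\alpha}(x,y) \coloneqq \int_{0}^{\infty} e^{-\alpha t} p_{t}(x,y)\, dt,
  \qquad
  R_{\alpha}\mu(x) \coloneqq \int_{S} r_{\alpha}(x,y)\, \mu(dy),
  \qquad
  \mu^{E} \coloneqq \mu(\,\cdot \cap E).
\end{equation*}
The class $\Szz$ consists of the finite Borel measures that vanish on semipolar sets
and have a bounded $1$-potential $R_{1}\mu$.
The supremum norm on $S$ is denoted by $\supnorm{\cdot}$,
and the $\nu$-essential supremum norm by $\essnorm{\cdot}{\nu}$.
The two hypotheses of \cite{Noda} on Borel measures $\mu, \mu_{1}, \mu_{2}, \ldots$ are as follows.

\begin{assum} \label{assum: global}
  All of $\mu, \mu_{1}, \mu_{2}, \ldots$ lie in $\Szz$, and
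  $\delta_{n} \coloneqq \essnorm{R_{1}\mu_{n} - R_{1}\mu}{\mu_{n} + \mu}$ tends to $0$.
\end{assum}

\begin{assum} \label{assum: local}
  The space $S$ is the union of relatively compact open sets $V_{1} \subseteq V_{2} \subseteq \cdots$
  such that, for each $k$, the restrictions $\mu^{V_{k}}, \mu_{1}^{V_{k}}, \mu_{2}^{V_{k}}, \ldots$
  satisfy Assumption~\ref{assum: global}.
\end{assum}

Either assumption makes the measures smooth (see Section~\ref{sec: PCAF}).
Let $A$ and $A_{n}$ be the PCAFs of $\mu$ and $\mu_{n}$.
The main theorem is \cite[Theorem~1.3]{Noda}, which we state with a rate.

\begin{thm} \label{thm: global}
  If Assumption~\ref{assum: global} holds, then, for every $T > 0$,
  \begin{equation*}
    \sup_{x \in S} E_{x}\!\left[ \sup_{0 \leq t \leq T} |A_{n}(t) - A(t)|^{2} \right]
    \leq
    e^{2T} \bigl( 32\, \delta_{n} \supnorm{R_{1}\mu} + 64\, \delta_{n}^{2} \bigr)
    \xrightarrow[n \to \infty]{} 0.
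  \end{equation*}
\end{thm}

Its local counterpart is the next result, whose conservative case is \cite[Theorem~1.4]{Noda}.

\begin{thm} \label{thm: local}
  If Assumption~\ref{assum: local} holds, then, for every $x \in S$ and $\varepsilon, T > 0$,
  \begin{equation*}
    \lim_{n \to \infty}
    P_{x}\!\left( \sup_{0 \leq t \leq T} |A_{n}(t) - A(t)| > \varepsilon,\ T < \zeta \right) = 0.
  \end{equation*}
  In particular, when $X$ is conservative,
  $A_{n} \to A$ locally uniformly in $P_{x}$-probability for every $x \in S$.
\end{thm}

Both theorems come from the following estimate, used with $\alpha = 1$.
The estimate also implies \cite[Theorem~1.6]{Noda}; see Corollary~\ref{cor: Noda}.

\begin{thm} \label{thm: key}
  Let $\alpha > 0$, and let $\mu$ and $\nu$ be smooth measures with bounded $\alpha$-potentials.
  Denote their PCAFs by $A$ and $B$, and put $\delta \coloneqq \essnorm{R_{\alpha}\mu - R_{\alpha}\nu}{\mu + \nu}$.
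  Then, for every $x \in S$,
  \begin{equation*}
    E_{x}\!\left[ \sup_{t \geq 0} e^{-2\alpha t} |A_{t} - B_{t}|^{2} \right]
    \leq
    8\, \delta \bigl( R_{\alpha}\mu(x) + R_{\alpha}\nu(x) \bigr)
    \leq
    32\, \delta R_{\alpha}\mu(x) + 64\, \delta^{2}.
  \end{equation*}
\end{thm}

\begin{rem} \leavevmode
  \begin{enumerate}[label = (\roman*)]
    \item
      Expressing the second moment of an additive functional through its potential
      is the classical energy method;
      see \cite[Chapter~VI]{Dynkin}, \cite[Chapter~IV]{BG} and \cite[Chapter~VI]{DM}.
      The reflection we use is Skorokhod's \cite[Chapter~VI, Lemma~2.1]{RY}.
      The point of our proof is to apply the energy method to the reflected path,
      which makes it yield a maximal inequality.
    \item
      There are related ideas in martingale theory.
      The maximum of a Brownian motion can be estimated through the second moment
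      of its distance from its running maximum (see \cite[Section~5.2]{OY}),
      and Doob's inequalities can be derived from deterministic ones \cite{ABPST}.
      The localization that leads from Theorem~\ref{thm: global} to Theorem~\ref{thm: local}
      is the one used in \cite{Noda}.
  \end{enumerate}
\end{rem}

Section~\ref{sec: prelim} recalls the definitions and one consequence of the strong Markov property.
The theorems are proved in Section~\ref{sec: proofs}.


\section{Preliminaries} \label{sec: prelim}

Section~\ref{sec: process} describes the process and Section~\ref{sec: PCAF} its additive functionals.
Functions on $S$ are extended by $0$ to the cemetery point $\Delta$, and $\inf \emptyset \coloneqq \infty$.
For real functions $F$ and $G$ of time,
$|dF| \leq dG$ means that $|F_{t} - F_{s}| \leq G_{t} - G_{s}$ whenever $s \leq t$.


\subsection{Standard processes in duality} \label{sec: process}

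Our setting is that of \cite[Section~2.1]{Noda}.
Thus $X = ((X_{t})_{t \geq 0}, (P_{x})_{x \in S})$ is a standard process on $S$,
with shift operators $(\theta_{t})$ and minimum augmented admissible filtration $(\filt_{t})$;
we refer to \cite{BG} for standard processes and semipolar sets.
We are given a second standard process $\hat{X}$, a $\sigma$-finite Borel measure $m$,
and a Borel function $p \colon (0,\infty) \times S \times S \to [0,\infty]$
that obeys the Chapman--Kolmogorov equation and satisfies
\begin{equation*}
  P_{x}(X_{t} \in dy) = p_{t}(x,y)\, m(dy),
  \qquad
  \hat{P}_{y}(\hat{X}_{t} \in dx) = p_{t}(x,y)\, m(dx)
\end{equation*}
for all $t > 0$ and all starting points.
These data are needed only for Theorem~\ref{thm: Revuz} below.

Write $\tau_{E} \coloneqq \inf\{t \geq 0 \mid X_{t} \notin E\}$.
If open sets $V_{k}$ increase to $S$, then
\begin{equation} \label{eq: exit}
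  \tau \coloneqq \lim_{k \to \infty} \tau_{V_{k}} \geq \zeta,
  \qquad P_{x}\text{-a.s.\ for every } x \in S.
\end{equation}
Indeed, on $\{\tau < \zeta\}$, quasi-left-continuity gives $X_{\tau_{V_{k}}} \to X_{\tau} \in S$ almost surely.
By right-continuity, $X_{\tau_{V_{k}}} \notin V_{j}$ for $k \geq j$.
Hence $X_{\tau}$ lies in no $V_{j}$, which is impossible.


\subsection{PCAFs and their Revuz measures} \label{sec: PCAF}

\begin{dfn}
  A \emph{PCAF} is an adapted $[0,\infty]$-valued process $A$
  for which there is a set $\Lambda \in \filt_{\infty}$,
  stable under the shifts and of full $P_{x}$-measure for all $x \in S$,
  on which the following hold.
  The path of $A$ starts at $0$, is continuous, is finite before $\zeta$ and is constant from $\zeta$ on,
  and $A_{t+s} = A_{t} + A_{s} \circ \theta_{t}$ for all $s, t \geq 0$.
\end{dfn}

\begin{dfn}
  A Borel measure $\mu$ is \emph{smooth} if there are Borel sets $E_{k}$ increasing to $S$
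  such that $\mu^{E_{k}} \in \Szz$ for all $k$
  and $\lim_{k} \tau_{E_{k}} \geq \zeta$, $P_{x}$-a.s.\ for all $x \in S$.
\end{dfn}

Measures in $\Szz$ are smooth, and by \eqref{eq: exit} so are those in Assumption~\ref{assum: local}.
The next theorem defines the PCAF of a smooth measure.
We quote it in the form used in \cite{Noda}.

\begin{thm}[{Revuz \cite{Revuz}; see also \cite[Section~4]{KN}}] \label{thm: Revuz}
  Smooth measures $\mu$ are in bijection with PCAFs $A$, taken up to indistinguishability under every $P_{x}$.
  The bijection is determined by the requirement that
  \begin{equation} \label{eq: Revuz}
    E_{x}\!\left[ \int_{0}^{\infty} e^{-\alpha t} f(X_{t})\, dA_{t} \right]
    =
    \int_{S} r_{\alpha}(x,y) f(y)\, \mu(dy)
  \end{equation}
  for all $x \in S$, $\alpha > 0$ and Borel $f \geq 0$.
\end{thm}

For such a pair $(\mu, A)$, put $\Aa_{t} \coloneqq \int_{0}^{t} e^{-\alpha s}\, dA_{s}$,
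so that $E_{x}[\Aa_{\infty}] = R_{\alpha}\mu(x)$.
Suppose that $R_{\alpha}\mu$ is bounded, and let $\sigma$ be a stopping time.
On $\{\sigma < \infty\}$, additivity gives
$\Aa_{\infty} - \Aa_{\sigma} = e^{-\alpha \sigma} \Aa_{\infty} \circ \theta_{\sigma}$.
Hence, by the strong Markov property,
\begin{equation} \label{eq: Markov}
  E_{x}\bigl[ \Aa_{\infty} - \Aa_{\sigma};\ \sigma < \infty \bigr]
  =
  E_{x}\bigl[ e^{-\alpha \sigma} R_{\alpha}\mu(X_{\sigma});\ \sigma < \infty \bigr].
\end{equation}
We use this in the following well-known integrated form.

\begin{lem} \label{lem: projection}
  Suppose that $R_{\alpha}\mu$ is bounded.
  Let $H$ be a continuous adapted process with $H_{0} = 0$
  whose total variation on $[0,\infty)$ is $P_{x}$-integrable.
  Then
  \begin{equation*}
    E_{x}\!\left[ \int_{0}^{\infty} \bigl( \Aa_{\infty} - \Aa_{t} \bigr)\, dH_{t} \right]
    =
    E_{x}\!\left[ \int_{0}^{\infty} e^{-\alpha t} R_{\alpha}\mu(X_{t})\, dH_{t} \right],
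  \end{equation*}
  and both sides converge absolutely.
\end{lem}

\begin{proof}
  By the Jordan decomposition, we may take $H$ non-decreasing.
  The stopping times $\sigma_{a} \coloneqq \inf\{t \geq 0 \mid H_{t} > a\}$ then satisfy
  $\int_{0}^{\infty} g(t)\, dH_{t} = \int_{0}^{\infty} g(\sigma_{a}) 1_{\{\sigma_{a} < \infty\}}\, da$
  for all Borel $g \geq 0$.
  So the identity follows by integrating \eqref{eq: Markov}, with $\sigma = \sigma_{a}$, over $a > 0$.
  Its right-hand side is at most $\supnorm{R_{\alpha}\mu} E_{x}[H_{\infty}] < \infty$.
\end{proof}


\section{Proof of main results} \label{sec: proofs}

We prove Theorem~\ref{thm: key} in Section~\ref{sec: key}
and draw its consequences in Section~\ref{sec: consequences}.


\subsection{Proof of Theorem~\ref{thm: key}} \label{sec: key}

The proof rests on the following deterministic lemma.

\begin{lem} \label{lem: reflection}
  Let $C, D \colon [0,\infty] \to \mathbb{R}$ be continuous functions with $|dD| \leq dC$,
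  and put $Y_{t} \coloneqq D_{t} - \min_{s \leq t} D_{s}$.
  Then $|dY| \leq dC$ and
  \begin{equation*}
    Y_{\infty}^{2} = 2 \int_{0}^{\infty} (D_{\infty} - D_{t})\, dY_{t}.
  \end{equation*}
\end{lem}

\begin{proof}
  The function $Y$ is the supremum over $r \geq 0$ of the functions $t \mapsto D_{t} - D_{r \wedge t}$.
  Each of them changes by at most $C_{t} - C_{s}$ between times $s \leq t$, and hence so does $Y$.
  The running minimum $D - Y$ is locally constant on the open set $\{Y > 0\}$, so $Y\, dY = Y\, dD$.
  Since $Y_{0} = 0$, the chain rule and Fubini's theorem give
  \begin{equation*}
    Y_{\infty}^{2}
    = 2 \int_{0}^{\infty} Y_{s}\, dY_{s}
    = 2 \int_{0}^{\infty} Y_{s}\, dD_{s}
    = 2 \int_{0}^{\infty} (D_{\infty} - D_{t})\, dY_{t}.
    \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: key}]
  Fix $x \in S$ and put
  \begin{equation*}
    u \coloneqq R_{\alpha}\mu - R_{\alpha}\nu,
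    \qquad
    D \coloneqq \Aa - \Ba,
    \qquad
    C \coloneqq \Aa + \Ba.
  \end{equation*}
  Then $|dD| \leq dC$ and $E_{x}[C_{\infty}] = R_{\alpha}\mu(x) + R_{\alpha}\nu(x) < \infty$.
  The Borel set $\{|u| > \delta\}$ is $(\mu + \nu)$-null.
  Taking its indicator as $f$ in \eqref{eq: Revuz},
  we see that, almost surely, $|u(X_{t})| \leq \delta$ for $dC$-a.e.\ $t$.
  The process $Y$ of Lemma~\ref{lem: reflection} is adapted and satisfies $|dY| \leq dC$,
  so Lemma~\ref{lem: projection} applies with $H = Y$, both to $A$ and to $B$.
  This gives
  \begin{equation} \label{eq: one side}
    E_{x}[Y_{\infty}^{2}]
    = 2 E_{x}\!\left[ \int_{0}^{\infty} (D_{\infty} - D_{t})\, dY_{t} \right]
    = 2 E_{x}\!\left[ \int_{0}^{\infty} e^{-\alpha t} u(X_{t})\, dY_{t} \right]
    \leq 2 \delta E_{x}[C_{\infty}].
  \end{equation}
  Here $Y_{\infty} = D_{\infty} - \min D$, where extrema are taken over $[0,\infty]$.
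  Exchanging $\mu$ and $\nu$ gives the same bound for $\max D - D_{\infty}$.
  These two variables add up to the oscillation $W \coloneqq \max D - \min D$, and so
  \begin{equation*}
    E_{x}[W^{2}] \leq q \coloneqq 8 \delta \bigl( R_{\alpha}\mu(x) + R_{\alpha}\nu(x) \bigr).
  \end{equation*}
  The first inequality of the theorem follows, because $D_{0} = 0$ and
  \begin{equation*}
    |A_{t} - B_{t}|
    = \left| \int_{0}^{t} e^{\alpha s}\, dD_{s} \right|
    = \left| D_{t} + \int_{0}^{t} \alpha e^{\alpha s} (D_{t} - D_{s})\, ds \right|
    \leq e^{\alpha t} W.
  \end{equation*}
  For the second, note that $|u(x)| = |E_{x}[D_{\infty}]| \leq E_{x}[W] \leq \sqrt{q}$.
  Therefore
  \begin{equation*}
    q
    \leq 16\, \delta R_{\alpha}\mu(x) + 8\, \delta \sqrt{q}
    \leq 16\, \delta R_{\alpha}\mu(x) + 32\, \delta^{2} + q/2,
  \end{equation*}
  that is, $q \leq 32\, \delta R_{\alpha}\mu(x) + 64\, \delta^{2}$.
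\end{proof}


\subsection{Proof of Theorems~\ref{thm: global} and~\ref{thm: local}} \label{sec: consequences}

\begin{proof}[Proof of Theorem~\ref{thm: global}]
  Apply Theorem~\ref{thm: key} with $\alpha = 1$ and $\nu = \mu_{n}$,
  and use $1 \leq e^{2T} e^{-2t}$ for $t \leq T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: local}]
  Put $A^{k}(t) \coloneqq \int_{0}^{t} 1_{V_{k}}(X_{s})\, dA(s)$, and define $A_{n}^{k}$ from $A_{n}$ in the same way.
  These are PCAFs, and replacing $f$ by $f 1_{V_{k}}$ in \eqref{eq: Revuz}
  shows that their measures are $\mu^{V_{k}}$ and $\mu_{n}^{V_{k}}$.
  They agree with $A$ and $A_{n}$ before time $\tau_{V_{k}}$.
  Hence the probability in the statement is at most
  \begin{equation*}
    P_{x}(\tau_{V_{k}} \leq T < \zeta)
    +
    \varepsilon^{-2} E_{x}\!\left[ \sup_{0 \leq t \leq T} |A_{n}^{k}(t) - A^{k}(t)|^{2} \right].
  \end{equation*}
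  For fixed $k$, the second term vanishes as $n \to \infty$ by Theorem~\ref{thm: global}.
  The first vanishes as $k \to \infty$ by \eqref{eq: exit}.
\end{proof}

This completes the proof of the convergence theorems.
For comparison, we finish by deriving \cite[Theorem~1.6]{Noda},
which is the following inequality with $18$ in place of $8$.

\begin{cor} \label{cor: Noda}
  If $A$ and $B$ are the PCAFs of $\mu, \nu \in \Szz$, then, for all $\alpha, T > 0$,
  \begin{align*}
    \sup_{x \in S} E_{x}\!\left[ \sup_{0 \leq t \leq T} |A_{t} - B_{t}|^{2} \right]
    &\leq
    8 \bigl( \supnorm{R_{\alpha}\mu} + \supnorm{R_{\alpha}\nu} \bigr) \supnorm{R_{\alpha}\mu - R_{\alpha}\nu} \\
    &\quad
    + 4 e^{2T} (1 - e^{-\alpha T}) \bigl( \supnorm{R_{1}\mu}^{2} + \supnorm{R_{1}\nu}^{2} \bigr).
  \end{align*}
\end{cor}

\begin{proof}
  We first check that the $\alpha$-potentials are bounded. This is clear for $\alpha \geq 1$.
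  For $\alpha < 1$, Fubini's theorem gives
  \begin{equation*}
    \Aa_{\infty}
    = A^{(1)}_{\infty} + (1 - \alpha) \int_{0}^{\infty} e^{(1-\alpha)t} \bigl( A^{(1)}_{\infty} - A^{(1)}_{t} \bigr)\, dt,
  \end{equation*}
  so $R_{\alpha}\mu \leq \alpha^{-1} \supnorm{R_{1}\mu}$ by \eqref{eq: Markov}, and likewise for $\nu$.

  Let $Z \coloneqq \sup_{t \leq T} |A_{t} - B_{t}|^{2}$.
  Since $1 \leq e^{-2\alpha T} + 2(1 - e^{-\alpha T})$ and $Z \leq A_{T}^{2} + B_{T}^{2}$, we have
  \begin{equation*}
    Z \leq e^{-2\alpha T} Z
    + 2 e^{2T} (1 - e^{-\alpha T}) \bigl( (A^{(1)}_{\infty})^{2} + (B^{(1)}_{\infty})^{2} \bigr).
  \end{equation*}
  Theorem~\ref{thm: key} bounds the mean of the first term.
  For the second, use \eqref{eq: one side} with $\alpha = 1$ and $\nu = 0$, in which case $Y = A^{(1)}$.
  It gives $E_{x}[(A^{(1)}_{\infty})^{2}] \leq 2 \supnorm{R_{1}\mu}^{2}$, and the same argument applies to $B$.
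\end{proof}


\end{document}
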